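\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newcommand{\D}{{\cal D}}
\newcommand{\V}{{\cal V}}
\newcommand{\C}{{\cal C}}

\begin{document}

\begin{center}
{\large\bf Instability of the non-supersymmetric D3 brane and its throat}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The decoupling of gravitons from the non-supersymmetric D3 brane has been taken as evidence that its throat is dual to a QCD-like theory. This interpretation also needs the background to be stable, which has remained an open question. We show analytically that the brane and its throat are linearly unstable in type IIB supergravity, at any charge, for every value of the dilaton parameter except $|\delta|=3/2$. The growing modes mix the metric, the dilaton and the five-form, and carry angular momentum $l\ge2$ on $S^5$. For $|\delta|<3/2$ no self-adjoint boundary condition at the singularity removes them, and their growth rates are unbounded in $l$. For $|\delta|>3/2$ they have negative kinetic energy. At $|\delta|=3/2$ the energy in this sector is non-negative.
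\end{abstract}

The AdS/CFT correspondence \cite{Mal} rests on a low energy limit in which the throat of a stack of D3 branes separates from the surrounding flat space. Type IIB supergravity also has D3 brane solutions that are Poincar\'e invariant but not supersymmetric \cite{sol}, and it is natural to try the same argument on them. Nayek and Roy \cite{NR1,NR2}, in work summarized in \cite{Roy}, found that the graviton potential of these branes develops a growing barrier at low energy. At large charge they obtained a decoupling limit whose throat is the Constable--Myers geometry \cite{CM}. They concluded that this throat is dual to a QCD-like theory, and left the chargeless limit open.

A barrier says nothing about whether the geometry behind it persists. The question of stability was raised in \cite{NR2}, where the graviton equation was read as a sign that the brane may be stable. Since the solution has a naked singularity, one might expect the answer to depend on a boundary condition. This happens for negative mass Schwarzschild \cite{GHI}, for which Gleiser and Dotti later found well behaved growing modes \cite{GD}. Other naked singularities are stable against test scalars \cite{SS}. Boundary conditions at singular ends have been studied for Einstein--dilaton flows \cite{KP} and for a type IIB flux vacuum \cite{MS}, where the non-singlet scalar sector required approximation methods. Here we treat the coupled non-singlet scalar sector of the D3 brane without approximation. We derive its energy, decide when that energy can be negative, and then construct the growing modes.

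In the Einstein frame the solution is \cite{sol,Roy}
\begin{align}
ds^2&=F^{-\frac12}\left(-dt^2+d\vec x^{\,2}\right)+F^{\frac12}G^{\frac14}\left(\frac{d\rho^2}{G}+\rho^2d\Omega_5^2\right),\qquad e^{2\phi}=G^\delta,\nonumber\\
G&=1+\frac{\rho_0^4}{\rho^4},\qquad F=G^{\frac\alpha2}\cosh^2\theta-G^{-\frac\alpha2}\sinh^2\theta,\qquad \alpha^2+\delta^2=\frac52,\label{sol}
\end{align}
with $\alpha\ge0$ and five-form charge proportional to $\alpha\rho_0^4\sinh2\theta$. We use the coordinate $y=\frac12\ln G$, so that infinity is at $y=0$ and the singularity is at $y=\infty$. With $r=\rho_0\cosh\theta$ and $\tau=\tanh^2\theta$,
\begin{equation}
\rho_0^2F=r^2\left(e^{\alpha y}-\tau e^{-\alpha y}\right).\label{rtau}
\end{equation}
The decoupling limit of \cite{NR2,Roy} is $\tau\to1$ at fixed $r$ and $\alpha>0$. We include the throat by allowing $\tau=1$ when $\alpha>0$. Near the singularity the metric has Kasner form, with exponent $\alpha/(5-\alpha)$ along the brane and $(1-\alpha)/(5-\alpha)$ along the sphere. These agree only at $\alpha=\frac12$, that is, at $|\delta|=\frac32$.

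We consider perturbations that are homogeneous and isotropic in $\vec x$ and are built from a scalar harmonic on $S^5$ with $l\ge2$. Boundary conditions are described by self-adjoint extensions, as in \cite{Wald}. The Friedrichs condition is the one that admits only limits, in the energy norm, of compactly supported perturbations. We will prove the following for every $\tau$, the throat included.

\begin{itemize}
\item[(i)] Let $\alpha>\frac12$. There is an $l_0(\alpha)$ such that every $l\ge l_0$ admits compactly supported initial data of negative energy. If $\alpha\ge1$ or $\theta=0$, this holds for every $l\ge2$. For each such harmonic, \emph{every} self-adjoint boundary condition gives a smooth normalizable mode growing as $e^{kt}$, and the Friedrichs condition gives exactly one. For $l\ge l_0$ the largest rate obeys
\begin{equation}
k\ \ge\ \frac{k_0(\alpha)}{\rho_0\cosh\theta}\;l^{(5-2\alpha)/4},\label{rate}
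\end{equation}
where $k_0>0$ and $l_0$ do not depend on the charge or on the boundary condition.
\item[(ii)] Let $\alpha<\frac12$. Every $l\ge2$ admits compactly supported initial data of negative kinetic energy, and a smooth growing mode that obeys the Friedrichs condition.
\item[(iii)] Let $\alpha=\frac12$. For every $l\ge2$ the energy is non-negative, and no growing mode obeys the Friedrichs condition.
\end{itemize}

To obtain the equations we write $ds^2=e^{2X}d\vec x^{\,2}+e^{-6X/5}ds_7^2$ and $F_{[5]}\propto(1+*){\cal F}$, with ${\cal F}$ a closed five-form in seven dimensions. This is a consistent truncation, with action
\begin{equation}
\int d^7x\sqrt{-g}\left[R-|\partial\sigma|^2-\tfrac12e^{2\kappa\cdot\sigma}|{\cal F}|^2\right],\quad
\sigma=\Big(\sqrt{\tfrac{24}5}\,X,\ \tfrac{\phi}{\sqrt2}\Big),\quad \kappa=\Big(\sqrt{\tfrac65},\,0\Big).
\end{equation}
The background is $ds_7^2=-e^{2a}dt^2+e^{2\nu}dy^2+e^{2b}d\Omega_5^2$, and $a+5b-\nu$ is constant. With a prime for $d/dy$, define
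\begin{gather}
C=\coth y,\qquad S=e^{2\nu-2b}=\frac1{16\sinh^2y},\qquad \varpi=e^{2b-2a}=\frac{\rho_0^2F}{\sqrt{2\sinh y}},\nonumber\\
p=\frac{F'}F,\qquad M=\tfrac12e^{2\nu+2\kappa\cdot\sigma}|{\cal F}|^2=\frac{p^2-\alpha^2}2=\frac{2\alpha^2\tau e^{-2\alpha y}}{(1-\tau e^{-2\alpha y})^2},\nonumber\\
B=5b'=\frac{2p-5C}4,\qquad \gamma=a'-b'=\frac{C-2p}4 .
\end{gather}
All the identities below follow from the background relations
\begin{gather}
C^2=1+16S,\quad C'=-16S,\quad S'=-2CS,\quad p'=-2M,\quad M'=-2pM,\nonumber\\
a'=-\tfrac25p,\quad \kappa\cdot\sigma'=-\tfrac35p,\quad \sigma_2'=\tfrac{\delta}{\sqrt2},\quad \sigma''=M\kappa,\quad \varpi'=-2\gamma\varpi,\nonumber\\
B'=20S-M=B(a'-C)-|\sigma'|^2 .\label{bg}
\end{gather}
Note that $\alpha\le p\le\max(1,\alpha)\,C$, so $B<0$ everywhere. Also $\sigma'$ never vanishes. For a charged brane $M>0$ everywhere. For a chargeless brane $M=0$ and $p=\alpha$; in that case the variable $c$ below is omitted and $\alpha/p$ means $1$.

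Let $Y$ be a normalized real harmonic on the unit sphere, with $\nabla^2Y=-LY$ and $L=l(l+4)\ge12$. We perturb the background by
\begin{gather}
a\to a+AY,\qquad \nu\to\nu+\Lambda Y,\qquad \sigma\to\sigma+\Phi Y,\qquad {\cal F}=\hat Q\left[{\rm Vol}+d(c\,\iota_{\nabla Y}{\rm Vol})\right],\nonumber\\
\delta g_{ty}=e^{2\nu}\beta Y,\qquad d\vartheta^i\to d\vartheta^i+w\nabla^iY\,dy\quad\hbox{in }d\Omega_5^2,
\end{gather}
where the amplitudes depend on $t$ and $y$. The three coordinate freedoms have been used to remove $\delta g_{ti}$ and both parts of $\delta g_{ij}$. For $l\ge2$ and $b'\neq0$ this fixes them algebraically and completely, so no field equation is lost in the action \cite{MST}. The reduction that follows is of the kind introduced by Moncrief \cite{Mon}, in the gauge used in \cite{KMS}.

Put $\xi=w\nabla Y$. A radial ADM decomposition gives the terms without $\beta$ or time derivatives as
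\begin{align}
&e^{a+5b-\nu}\left[2(a'-\xi\cdot\nabla a)(5b'-\nabla\cdot\xi)+20b'^2-8b'\,\nabla\cdot\xi+4|\xi|^2-|\sigma'-\xi\cdot\nabla\sigma|^2\right]\nonumber\\
&+e^{a+\nu+3b}\left[20+2\nabla a\cdot\nabla\nu-|\nabla\sigma|^2\right]\nonumber\\
&-\tfrac12\hat Q^2e^{a+\nu-5b+2\kappa\cdot\sigma}\left[(1-LcY)^2+e^{2b-2\nu}(c'-w)^2|\nabla Y|^2\right],\label{static}
\end{align}
up to total derivatives and cubic terms. We expand to second order, integrate over the sphere and drop the constant background factor $e^{a+5b-\nu}$. The $A^2$ terms form a total derivative by \eqref{bg}, and what remains is $-W+2LA\,\C$, where
\begin{align}
\C&=\chi'+\gamma w+S\Lambda+Mc,\qquad L\chi\equiv B\Lambda-Lw-\sigma'\cdot\Phi,\label{con}\\
W&=|\Phi'-\Lambda\sigma'|^2+LS|\Phi|^2-2Lw\,\sigma'\cdot\Phi+B(C-a')\Lambda^2\nonumber\\
&\quad-2LCw\Lambda-4Lw^2+W_F(\Lambda,w,\kappa\cdot\Phi),\label{W}\\
W_F(\Lambda,w,z)&=\frac{ML}S(c'-w)^2+M\left[2\Lambda z+2z^2-2Lc(\Lambda+2z)+L^2c^2\right].\nonumber
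\end{align}
From now on $\chi$ replaces $\Lambda$ as an independent variable, and $q=(\chi,w,\Phi,c)$. The other terms of the action come from the extrinsic curvature of the time slices and from the matter velocities. They are
\begin{equation}
\varpi S\left[2B\beta(\dot\Lambda-\beta'-\nu'\beta)-20b'^2\beta^2+|\dot\Phi-\beta\sigma'|^2\right]+\varpi L\left[\tfrac12(\dot w-S\beta)^2+M\dot c^2\right].
\end{equation}
After one integration by parts, $\beta$ appears only through $\varpi LS\,[\frac12S\beta^2+\beta(2\dot\chi+\dot w)]$. Eliminating it gives the Lagrangian
\begin{equation}
T(\dot q)-W(q)+2LA\,\C(q),\qquad T(q)=\varpi\left[-2L\chi(\chi+w)+S|\Phi|^2+MLc^2\right].\label{lag}
\end{equation}
Let $\V$ be the space of smooth $q$, compactly supported in $0<y<\infty$, that obey the constraint $\C=0$. We use square brackets for integrals over $y$. Initial data $q,\dot q\in\V$ then have energy $T[\dot q]+W[q]$, which is the canonical energy used as a stability test in \cite{HW}.

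With $v=\chi+w$ the constraint reads
\begin{equation}
B(\chi'-\gamma\chi)+\D v+S\,\sigma'\cdot\Phi+BMc=0,\qquad \D=LS+B\gamma .\label{con2}
\end{equation}
The function $\D$ is the Zerilli denominator, which also appears in the one-scalar master equations of \cite{JRR}. Explicitly,
\begin{equation}
16\D=L(C^2-1)+4C^2-(2p-3C)^2,\qquad \D_\infty\equiv\lim_{y\to\infty}\D=\frac{(5-2\alpha)(2\alpha-1)}{16}.
\end{equation}
Since $0\le2p<5C$, we have $16\D\ge(L-5)C^2-L$, which is positive near $y=0$. If $\alpha<\frac12$, then $\D_\infty<0$, so the zeros of $\D$ form a non-empty compact set. If $\alpha\ge\frac12$, then $2p\ge1$ and $16\D\ge(C-1)[(L-5)C+L+1]>0$ everywhere.

Wherever $\D\ne0$ we can eliminate $v$. Using \eqref{bg} we find
\begin{equation}
T=\varpi\left[S\Big|\Phi+\frac{L\chi\sigma'}\D\Big|^2+ML\Big(c+\frac{B\chi}\D\Big)^2+\frac45L(L-5)\frac{SB^2\chi^2}{\D^2}\right]+\left(\frac{LB\varpi\chi^2}\D\right)'.\label{Tsq}
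\end{equation}
For $\alpha\ge\frac12$ the form $T$ is therefore a weighted $L^2$ norm on $(\chi,\Phi,c)$, and the equations of motion are $\ddot q=-Hq$ with $W[q]=\langle q,Hq\rangle_T$. The operator $H$ is a second order matrix Sturm--Liouville operator with smooth real coefficients. Its principal part is positive definite, because the terms of $W$ outside $|\Phi'-\Lambda\sigma'|^2$ and $(ML/S)(c'-w)^2$ contain $w^2$ with coefficient
\begin{equation}
\frac{L^2(C-a')}B-\frac{2L^2C}B-4L=\frac45L(L-5)>0 .\label{w2}
\end{equation}

Next we write $W$ as a sum of squares with a single negative term. On $\V$ we may subtract $2LA\,\C$ for any function $A$, and we will exploit this freedom. The following change of variables is suggested by a familiar fact: \eqref{static} describes six-dimensional gravity, with the spatial metric rescaled by $e^{a/2}$ and with $a$ as a third scalar. The three scalars have canonical form $\psi=\big(\frac{a+\kappa\cdot\sigma}{\sqrt2},\,\sigma_2,\,\frac{2\kappa\cdot\sigma-3a}{\sqrt{12}}\big)$, and in the background $\psi'=(-p,\delta,0)/\sqrt2$. A radial shift by $R=A/C$ keeps the rescaled sphere unperturbed, and the perturbation becomes
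\begin{gather}
\hat\Lambda=\Lambda+R'-A,\qquad \hat w=w+SR,\qquad z=A+\kappa\cdot\Phi-pR,\nonumber\\
\Psi=\left(\frac z{\sqrt2},\ \Phi_2+\frac{\delta R}{\sqrt2},\ \frac{2\kappa\cdot\Phi-3A}{\sqrt{12}}\right).\label{hat}
\end{gather}
For three-component vectors $s$ and $e$ define
\begin{equation}
U(s,e)=|s'-\hat\Lambda e|^2+LS|s|^2-2L\hat w\,e\cdot s-\tfrac54C^2\hat\Lambda^2-2LC\hat w\hat\Lambda-4L\hat w^2 .
\end{equation}
Substituting \eqref{hat} and using \eqref{bg} gives
\begin{align}
&U(\Psi,\psi')+W_F(\hat\Lambda,\hat w,z)=W-2LA\,\C\nonumber\\
&\quad+\left[2A(B\Lambda-Lw)+2MR(\kappa\cdot\Phi-Lc+A)-MpR^2+(\tfrac54-LS)AR-\tfrac12pA^2\right]'.\label{id1}
\end{align}
Now put $f=-z/p$, $s=(\alpha f/\sqrt2,\Psi_2,\Psi_3)$ and $e=(\alpha,\delta,0)/\sqrt2$. Because $p^2=\alpha^2+2M$, the flux terms complete to squares:
\begin{align}
U(\Psi,\psi')+W_F&=U(s,e)+\frac{ML}S(c'-\hat w+Sf)^2+M(Lc-\hat\Lambda+f')^2\nonumber\\
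&\quad-\left(Mpf^2+2LMfc\right)'.\label{id2}
\end{align}
The vector $e$ is constant and $|e|^2=\frac54$. Write $s=ge+s_\perp$ with $e\cdot s_\perp=0$, and set $V=C\hat\Lambda+\frac54g$. Then
\begin{align}
U(s,e)&=|s_\perp'|^2+LS|s_\perp|^2+\tfrac54\left(g'-\hat\Lambda-\tfrac54Cg\right)^2+\tfrac{L-5}4\left(V^2+5Sg^2\right)\nonumber\\
&\quad-\tfrac L4(V+4\hat w)^2+\left(\tfrac{25}{16}Cg^2\right)'.\label{id3}
\end{align}
Let $P\ge0$ be the sum of the two flux squares in \eqref{id2} and the first line of \eqref{id3}. Writing $V+4\hat w$ in the original variables, we obtain, for every $q\in\V$ and every smooth compactly supported $A$,
\begin{gather}
W[q]=\int P\,dy-\frac L4\int\left(A'+\epsilon A+j\right)^2dy,\label{key}\\
\epsilon=\frac C4-\frac{\alpha^2}{2p},\qquad j=C\Lambda+4w-\frac{\alpha^2}{2p}\,\kappa\cdot\Phi+\frac{\delta}{\sqrt2}\Phi_2 .\nonumber
\end{gather}
The sign of $W$ is thus governed by the first order equation $A'+\epsilon A=-j$. We draw two consequences.

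First, if $\int j\,e^{\int^y\epsilon}\,dy=0$, this equation has a compactly supported solution, and so $W[q]\ge0$. This is one linear condition on $q$. Hence, for any $\alpha$, the form $W$ is not negative definite on any two-dimensional subspace of $\V$.

Second, let $\alpha\le\frac12$. Then $\epsilon\ge\frac14-\frac\alpha2\ge0$, so the solution $A$ that vanishes near $y=0$ is bounded as $y\to\infty$. Cut it off over the interval $(y_1,2y_1)$. The negative term in \eqref{key} is then $O(1/y_1)$, and letting $y_1\to\infty$ gives $W[q]\ge\int_IP\,dy\ge0$ for every compact interval $I$. Together with \eqref{Tsq}, this proves (iii).

We will need this bound in a stronger form. On $I$, the integral of $P$ controls $g$ and $V$ in $L^2$, and therefore also $\hat\Lambda$ and $\hat w=-V/4$. It then controls $s$ and $c$ in $H^1$. Since $2z-\sqrt{12}\,\Psi_3=-4BA/C$, it controls $A$ in $H^1$ too. Inverting \eqref{hat}, and using the constraint for $\chi'$, we get
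\begin{equation}
\|(\chi,\Phi,c)\|^2_{H^1(I)}+\|w\|^2_{L^2(I)}\le K_I\,W[q]\qquad\left(q\in\V,\ \alpha\le\tfrac12\right).\label{coer}
\end{equation}

We now take $\alpha>\frac12$ and exhibit data with $W<0$. Set $\Phi=c=0$ and
\begin{equation}
\chi=\chi_0\,\zeta,\qquad \chi_0=\exp\int_y^\infty\frac{LS}B\,dy,
\end{equation}
where $\zeta$ is smooth and compactly supported. The function $\chi_0$ is less than $1$ and tends to $1$ at the singularity. The constraint gives $w=-B\chi_0\zeta'/\D$. Where $\zeta$ is constant, only the radial component of the spatial metric is perturbed, as in Bartnik's quasi-spherical construction \cite{Bar}. From \eqref{W} we have $W=-B'\Lambda^2-2LCw\Lambda+L(M/S-4)w^2$ with $\Lambda=Lv/B$, and so
\begin{equation}
\frac{W[q]}{L^2}=\int\chi_0^2\left[-\frac{B'}{B^2}\zeta^2+\frac2\D\Big(C+\frac{B'}B\Big)\zeta\zeta'+\frac{-B'-2CB+B^2(M/S-4)/L}{\D^2}\,\zeta'^2\right]dy .\label{test}
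\end{equation}

Suppose first that $\alpha\ge1$ or $\theta=0$. Then $M\le8S$, because $\sinh\alpha y\ge\alpha\sinh y$ for $\alpha\geq 1$, and hence $B'>0$. Let $\zeta$ rise from $0$ to $1$ on $(y_0,2y_0)$ and return to $0$ on $(y_1,2y_1)$. Near $y=0$ the coefficients of $\zeta\zeta'$ and $\zeta'^2$ are $O(y)$ and $O(y^2)$, so on the rise these two terms contribute $O(y_0)$. On the descent the coefficient of $\zeta'^2$ is bounded, so that term is $O(1/y_1)$, while the $\zeta\zeta'$ term tends to $-1/\D_\infty$. As $y_0\to0$ and $y_1\to\infty$,
\begin{equation}
\frac{W[q]}{L^2}\ \longrightarrow\ -\int_0^\infty\frac{B'\chi_0^2}{B^2}\,dy-\frac{16}{(5-2\alpha)(2\alpha-1)}\ <\ 0 .
\end{equation}
This holds for every $l\ge2$.

For general $\alpha>\frac12$ we take $l$ large and let $\zeta$ be a fixed function of $x=y-y_l$, where $y_l=\frac12\ln(L/4)$. On compact ranges of $x$, uniformly in $0\le\tau\le1$,
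\begin{gather}
LS\to e^{-2x},\qquad C\to1,\qquad B\to-b_0\equiv-\frac{5-2\alpha}4,\qquad B'\to0,\nonumber\\
\frac M{LS}=O(L^{-\alpha}),\qquad \D\to\D_\infty+e^{-2x},\qquad \chi_0^2\to\exp\left(-e^{-2x}/b_0\right).
\end{gather}
The right side of \eqref{test} therefore tends to
\begin{equation}
\int\exp\left(-e^{-2x}/b_0\right)\left[\frac{2\zeta\zeta'}{\D_\infty+e^{-2x}}+\frac{2b_0\,\zeta'^2}{(\D_\infty+e^{-2x})^2}\right]dx .
\end{equation}
This is as close to $-1/\D_\infty$ as we like if $\zeta$ rises on a unit interval far to the left and falls slowly far to the right. Fix such a $\zeta$. Then $W[q]\le-L^2/(2\D_\infty)$ for all $l\ge l_0(\alpha)$. By \eqref{Tsq} and \eqref{rtau}, $T[q]$ is at most a constant times $L^2r^2e^{(\alpha-5/2)y_l}$. Since $e^{y_l}\sim l/2$,
\begin{equation}
\frac{W[q]}{T[q]}\le-\frac{k_0^2}{r^2}\,l^{(5-2\alpha)/2}\label{ray}
\end{equation}
for some $k_0(\alpha)>0$.

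Let $\tilde H$ be any self-adjoint extension of $H$. Its domain contains the data just constructed, so it has negative spectrum. We show that this spectrum consists of eigenvalues. Since $H$ is a second order system of at most four equations, the domain of its closure has codimension at most eight in the domain of $\tilde H$. If the negative spectral subspace of $\tilde H$ had dimension ten or more, the domain of the closure would contain a plane on which $W$ is negative definite. By approximation so would $\V$, and we excluded this after \eqref{key}.

The negative spectrum therefore consists of finitely many eigenvalues $-k^2$, and in particular $H$ is bounded below. The eigenfunctions solve a regular ordinary differential system, so they are smooth. The equation for $w$ determines $A$, because $\D\neq0$, and $\beta=-(2\dot\chi+\dot w)/S$. Thus $e^{kt}q$ solves all the linearized equations. The form of the Friedrichs extension is the closure of $W$, so that extension has exactly one negative eigenvalue. Finally, \eqref{ray} and the variational principle give \eqref{rate}. This proves (i).

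For $\alpha<\frac12$ the potential energy is positive, but $\D$ vanishes at some point $y_*$, as it does for negative mass Schwarzschild \cite{GD}. We avoid dividing by $\D$ there by solving \eqref{con2} for the component of $\Phi$ along $\sigma'$. Set $c$ and the other component of $\Phi$ to zero. Fix a compactly supported $\chi$ with $\chi(y_*)=1$, and take
\begin{equation}
v=\frac Kh\,\eta\Big(\frac{y-y_*}h\Big),
\end{equation}
with $\eta$ a smooth bump of unit integral. As $h\to0$, the product $\D v$ stays bounded and its support shrinks to a point, so it tends to zero in $L^2$. Then \eqref{lag} gives $T[q]\to T_0-2L\varpi(y_*)K$, with $T_0$ independent of $K$. For large $K$ and small $h$ we obtain $q\in\V$ with $T[q]<0$.

To produce a mode, define
\begin{equation}
k^2=\inf\left\{W[q]\ :\ q\in\V,\ T[q]=-1\right\}.\label{min}
\end{equation}
Choose a compact interval $I$ whose interior contains all the zeros of $\D$. Using \eqref{Tsq} outside $I$, we split $T=T_++T_I$. Here $T_+\ge0$ is the integral of the squares over the complement of $I$. The remainder $T_I$ is the integral of $T(q)$ over $I$, plus multiples of $\chi^2$ at the two endpoints. By \eqref{coer}, $|T_I|$ is bounded by a constant times $W$. Since $T=-1$ forces $T_I\le-1$, we conclude that $k>0$. The energy norm in this case is $(W+T_+)^{1/2}$.

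The form $E=W+k^2T$ is non-negative on $\V$, and a minimizing sequence $q_n$ for \eqref{min} has $E[q_n]\to0$. By \eqref{coer} we may pass to a subsequence for which $(\chi,\Phi,c)$ converges locally uniformly and $w$ is locally bounded in $L^2$. Then $T_I[q_n-q_m]\to0$, because $w$ enters $T_I$ only through the product $\chi w$. Also $E[q_n-q_m]\le2E[q_n]+2E[q_m]\to0$. It follows that $q_n$ is a Cauchy sequence in the energy norm, so its limit $q$ obeys the Friedrichs condition. The limit satisfies the constraint and has $T[q]=-1$, so it is not zero. The Cauchy--Schwarz inequality for $E$ shows that $E(q,\tilde q)=0$ for every $\tilde q\in\V$.

The equation $\C(\tilde q)=\varphi$ can be solved algebraically for $\Phi$, for any test function $\varphi$. There is therefore a multiplier $A$, at first only a distribution, with which $e^{kt}q$ satisfies the equations of \eqref{lag}. By \eqref{w2}, the equation for $w$ determines $w$ algebraically in terms of
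\begin{equation}
\chi,\quad A,\quad \Phi,\quad \Phi'-\Lambda\sigma',\quad c,\quad (M/S)(c'-w).
\end{equation}
The other equations form a linear first order system for these variables. Its coefficients are smooth and contain no factor $1/\D$. The solution is therefore smooth everywhere, including at the zeros of $\D$. This proves (ii).

We can now return to the decoupling limit. By Lorentz invariance along the brane, each growing mode is a four-dimensional scalar with mass squared $-k^2$. The graviton studied in \cite{NR1,Roy} cannot detect it, since its potential energy is $\int(\Phi'^2+LS\Phi^2)\,dy$, which is positive. In our problem $W$ does not depend on $r$ and $T$ is proportional to $r^2$, so the Friedrichs rates scale as $1/r$. The limit of \cite{NR2,Roy} holds
\begin{equation}
r^2=\rho_0^2\cosh^2\theta=\frac{2g_{\rm YM}^2N}{\alpha u_0^2}
\end{equation}
fixed, where $u_0=\rho_0/\alpha'$. The tachyons therefore stay in the throat, with finite masses on the scale of its glueballs. If instead $\rho_0\to0$ at fixed $\theta$, and in particular at zero charge, the growth rates diverge as $1/\rho_0$. For $|\delta|\ne\frac32$, the chargeless limit sought in \cite{NR2,Roy} would thus be taken on a background whose classical lifetime goes to zero.

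The results apply directly to the throats that have been proposed as duals of QCD-like theories. The Constable--Myers geometry \cite{CM} is the case $\tau=1$, and it is unstable for all $\alpha\neq\frac12$. The dilaton flow of Kehagias and Sfetsos and of Gubser \cite{KSG}, used by Csaki and Reece \cite{CR}, has $\alpha=1$. The branes plotted in \cite{Roy} have $\alpha=\sqrt{15/8}$. Both of these have a tachyon for every $l\ge2$, whatever self-adjoint condition is imposed at the singularity. The negative energy data lie in a compact range of $y$ that does not depend on the coupling. In the throat, at large $N$ and large 't Hooft coupling, that region is weakly curved, so the negative energy is found where supergravity is reliable.

These statements concern linearized classical supergravity, and we have not determined the endpoint of the instability. For charged branes with $\frac12<\alpha<1$ we have not found the smallest unstable $l$. For $\alpha<\frac12$ the negative energy is independent of the boundary condition, but we have constructed the growing mode only for the Friedrichs condition. At $|\delta|=\frac32$ we have not examined $l=0,1$ or the other sectors. That value, where the singularity is isotropic, is the only one at which the non-supersymmetric D3 brane can still be linearly stable.

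\end{document}
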